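\documentclass[12pt]{amsart}
\usepackage{amssymb, amsmath, amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{cor}{Corollary}

\begin{document}

\title{$2$-Knots with solvable group in the standard $4$-sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every 2-knot with torsion-free solvable group, except perhaps for some Cappell-Shaneson knots, is topologically equivalent to a smooth knot in the standard 4-sphere. In fact, a homotopy 4-sphere is diffeomorphic to $S^4$ if it contains a smoothly fibred 2-knot whose closed fibre is a $Nil$-manifold or the Hantzsche-Wendt manifold $HW$. We also show that a 2-knot whose closed fibre is $HW$ or a $Nil$-manifold with base $S(3,3,3)$ is always $+$amphicheiral, and is reflexive if and only if it is a 2-twist spin. This answers a question of Hillman and Howie, and corrects the TOP classification of these knots.
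\end{abstract}

\maketitle

A nontrivial 2-knot with torsion-free solvable group is either the Fox knot or is fibred. In the second case the closed fibre is the 3-torus (giving the Cappell-Shaneson knots), the flat manifold $HW$, or a $Nil$-manifold. Hillman studied the TOP classification of these knots in \cite{Hi,Hi11}. A further family was found by Hillman and Howie \cite{HH}, who left open whether any of its members is reflexive.

The fibred knots come from surgery on sections of mapping tori, so they are smooth in some homotopy 4-sphere. This sphere is standard for twist spins and their Gluck reconstructions \cite{Go}, and likewise for the roll spin of the figure eight knot \cite{NS}. Many Cappell-Shaneson spheres are standard \cite{Ak,Gf,KY,Iw}, and \cite{Ja} treats a pair of knots with spherical fibre. The last question in \cite{Hi11} is whether the knots with torsion-free solvable group other than those of Cappell and Shaneson are smooth in the standard $S^4$.

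We show that they all are. If the closed fibre is $HW$ or a $Nil$-manifold then the homotopy sphere is diffeomorphic to $S^4$, for every monodromy, every weight element and both framings (Theorem \ref{main}). Our main tools are a variant of Gompf's fishtail argument \cite{Gf}, which changes the weight element, and a twist near a Klein bottle, which changes the fibre. They reduce the problem to twist spins, roll spins and a theorem of Meier and Zupan on the square knot \cite{MZ}. We do not settle the remaining cases with fibre the 3-torus.

We also find the weight orbits and symmetries when the closed fibre is $HW$ or has base $S(3,3,3)$ (Theorem \ref{sym}). The 2-twist spins are the only reflexive knots among these, so none of the knots of \cite{HH} is reflexive. Several of our conclusions differ from those of \cite{Hi11,HH}, and we explain why in \S3. All the symmetries are realized by diffeomorphisms of $S^4$. The last section applies our results to smooth double null concordance.

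\section{knot manifolds}

Let $M$ be a closed orientable smooth 4-manifold and $C\subset M$ a simple closed curve representing $w\in\pi_1(M)$. The curve is determined up to isotopy by the conjugacy class of $w$, and has two classes of normal framings. We write $M_f$ for the result of surgery on $C$ with framing $f$. We call $(M,w)$, or $(M,C)$, {\it standard\/} if $M_f$ is diffeomorphic to $S^4$ for both framings.

If $M=M(K)$ is obtained by surgery on a 2-knot $K$ and $w$ is a meridian, then the belt spheres of the two surgeries are $K$ and its Gluck reconstruction $K^*$. The knot is {\it reflexive\/} if these two pairs are homeomorphic.

The mapping torus of a diffeomorphism $\phi$ of $F$ is
\[M(\phi)=F\times[0,1]/(x,1)\sim(\phi(x),0).\]
Its group is $\pi=\Gamma\rtimes\mathbb Z$, where $\Gamma=\pi_1(F)$. We always assume that $\phi$ preserves orientation. If $\Gamma$ is solvable, $\phi$ is {\it meridianal\/} when $H_1(\phi)-1$ is invertible. Then $\pi'=\Gamma$, and the {\it weight elements\/} (normal generators) of $\pi$ are the elements which generate $\pi/\pi'$.

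We use the following facts.
\begin{enumerate}
\item[(A)] If $K$ has torsion-free solvable group then, up to orientations, $K$ is trivial or the Fox knot, or $M(K)$ is homeomorphic to $M(\phi)$ with $\phi$ meridianal. The fibre $F$ is the 3-torus, $HW$, a circle bundle over the torus with nonzero Euler number, or the Seifert manifold $M(e,\eta)$ over $S(3,3,3)$ with group
\[\langle h,x,y,z\mid x^3=y^3=z^{3\eta}=h,\ xyz=h^e\rangle,\]
where $e$ is even and $\eta=\pm1$. (See Chapter 16 of \cite{Hi}, and \cite{Hi11,HH}.)
\item[(B)] Homotopic diffeomorphisms of these 3-manifolds are isotopic \cite{Wa,BO}. Isomorphisms between fundamental groups of infranilmanifolds are induced by affine diffeomorphisms \cite{LR}. In particular, $\phi$ may be taken to be affine.
\item[(C)] If $K$ is a twist spin, with meridian $w$, then $(M(K),w)$ is standard \cite{Go}. The same holds for twist-roll spins of knots with unknotting number one \cite{NS}.
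\item[(D)] A homotopy 4-sphere with no 1-handles and just two 2-handles, one of them attached along the square knot, is diffeomorphic to $S^4$ (Theorem 1.1 of \cite{MZ}).
\end{enumerate}

\section{weight orbits}

In this section and the next $F$ is $HW$ or $M(e,\eta)$. Then $Out(\Gamma)$ is finite and $M=M(\phi)$ is an infranilmanifold. A weight element $w$ acts on $\Gamma$ by a meridianal automorphism $c_w$, and $\pi=\Gamma\rtimes\langle w\rangle$. Hence the pair $(M,w)$ is determined up to diffeomorphism by the conjugacy class of $c_w$ in $Aut(\Gamma)$, by (B).

Suppose that $F=HW$. We may take $\Gamma$ to be generated by the translations $\mathbb Z^3$ and the maps
\[x(v)=(v_1+\tfrac12,\tfrac12-v_2,-v_3),\qquad y(v)=(-v_1,v_2+\tfrac12,\tfrac12-v_3).\]
Then $Aut(\Gamma)$ is the affine normalizer of $\Gamma$. Its linear parts are signed permutation matrices, its translation subgroup is $\frac12\mathbb Z^3$, and an element is meridianal exactly when it permutes the coordinate directions cyclically \cite[\S\S6--7]{Hi11}. The normalizer contains $-I$ and the maps
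\[\theta_m(v)=(v_2+\tfrac m2,v_3,v_1),\qquad \iota(v)=(\tfrac14-v_2,\tfrac14-v_1,\tfrac14-v_3),\]
for $m\in\mathbb Z$. These satisfy
\begin{equation}\label{flatconj}
(-I)\theta_m(-I)=\theta_{-m},\qquad \iota\theta_m\iota=\theta_m^{-1}.
\end{equation}

Suppose that $F=M(e,\eta)$. Let $\omega=e^{2\pi i/3}$ and $\Lambda=\mathbb Z[\omega]$. The group $P=\Gamma/\langle h\rangle$ of the base orbifold is $\Lambda\rtimes\langle\omega\rangle$, acting on $\mathbb C$. The group $Aut(\Gamma)$ embeds in $Aut(P)$, which is a group of isometries of $\mathbb C$ \cite[\S\S10--11]{Hi11}. We put the fixed point of $z$ at $0$. Then $Aut(\Gamma)$ contains $-1$ and the reflection $\rho(v)=-\bar v$. (Both are constructed in \S8.) Let
\[g_m(v)=-\bar v+\frac m{1-\omega}.\]
Then $g_m^2$ is translation by $mi/\sqrt3$, and $1/\sqrt3$ is the least distance between rotation centres of $P$. We have
\begin{equation}\label{nilconj}
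(-1)g_m(-1)=g_{-m},\qquad (-\rho)g_m(-\rho)=g_m^{-1}.
\end{equation}

\begin{lemma}\label{pitch}
There is a unique integer $j\geq0$ such that $c_w$ is conjugate in $Aut(\Gamma)$ to $\theta_j$ (if $F=HW$) or to $g_j$ (if $F=M(e,\eta)$).
\end{lemma}

\begin{proof}
Let $F=HW$. After conjugating by an element of $\langle\Gamma,\iota\rangle$ we may assume that $c_w$ has linear part $\theta_0$. The quotient $\frac12\mathbb Z^3/(1-\theta_0)\frac12\mathbb Z^3$ is generated by $\frac12e_1$. So $c_w$ is conjugate by a translation to some $\theta_m$.

Let $F=M(e,\eta)$. We have $Out(P)=S_3\times\langle\rho\rangle$, where $S_3$ permutes the cone points. The abelianization of $P$ is the quotient of $\mathbb F_3^3$ by the diagonal. Here $S_3$ acts by permutations and $\rho$ acts by $-1$. The only classes without an eigenvalue $1$ are $\rho$ and its products with the 3-cycles. Thus $c_w$ lies in $Pg_0$, $Pg_1$ or $Pg_{-1}$. After conjugating by a rotation in $P$ we may assume that its linear part is $\rho$. Now $(1-\rho)\Lambda=\mathbb Z$, and $\Lambda/\mathbb Z$ is generated by $3/(1-\omega)=2+\omega$. So $c_w$ is conjugate by a translation in $P$ to some $g_m$.

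We may change the sign of $m$ by (\ref{flatconj}) or (\ref{nilconj}). Since automorphisms are isometries, the translation lengths of $\theta_m^3$ and $g_m^2$ determine $|m|$.
\end{proof}

We call $j$ the {\it pitch\/} of $w$. Thus $(M,w)$ is determined by $F$ and $j$.

If $F=HW$ the monodromy has order 3 in $Out(\Gamma)$ for $j$ even and order 6 for $j$ odd. The corresponding groups are called $G(+)$ and $G(-)$ in \cite{Hi11}. The 3-twist spin $\tau_34_1$ has pitch 0.

If $F=M(e,\eta)$ and $3$ divides $j$ then $\pi$ is the group $\pi(e,\eta)$ of the 2-twist spin of a Montesinos knot, whose meridian has pitch 0. Otherwise the monodromy has order 6 in $Out(P)$ and permutes the singular fibres cyclically, so $\eta=1$. These are the groups found in \cite{HH}.

\section{reflexivity and symmetries}

A self-homeomorphism of the exterior of $K$ extends over $M$. We may assume that it sends $w$ to $w^\epsilon$, where $\epsilon=\pm1$. Let $d=\pm1$ be its degree on $H_3(\Gamma)$. It extends over $(S^4,K)$ if it preserves the framing class of $C$, and then it has degree $\epsilon d$ on $S^4$ and $d$ on $K$. The knot is called $+${\it amphicheiral}, $-${\it amphicheiral\/} or {\it invertible\/} if this happens with $(\epsilon,d)=(-1,1)$, $(1,-1)$ or $(-1,-1)$, respectively. It is reflexive exactly when some such homeomorphism exchanges the framings.

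The effect on the framings depends only on the induced automorphism of $\pi$. For $M$ is aspherical, a homotopy lifts to a proper homotopy of the c\-o\-v\-e\-r $\mathbb R^3\times S^1$ with group $\langle w\rangle$, and there the framing is detected at infinity. (This is the method of \cite{CS}. See also Lemma 18.3 of \cite{Hi} and Theorem 3 of \cite{Hi11}.) So we need only consider affine maps.

\begin{theorem}\label{sym}
Let $K$ be a $2$-knot with closed fibre $F=HW$ or $M(e,\eta)$, and let $j$ be the pitch of its meridian. Then
\begin{enumerate}
\item $K$ is reflexive if and only if $F=M(e,\eta)$ and $j=0$, that is, $K$ is a $2$-twist spin;
\item $K$ is $+$amphicheiral;
\item $K$ is invertible and $-$amphicheiral if $F=HW$ and $j=0$, and is neither in all other cases.
\end{enumerate}
\end{theorem}

\begin{proof}
The group $\pi$ acts affinely on $G\times\mathbb R$, where $G=\mathbb R^3$ or $Nil$. Let $D$ be the derivative of $w$ with respect to a left invariant frame. Comparing a framing of $C$ (with the tangent vector adjoined) to this frame gives a path in $GL^+(4,\mathbb R)$ from $I$ to $D$. The two framings thus correspond to the two lifts $\widetilde D$ of $D$ to the universal covering group. An affine map with derivative $L$ which conjugates $w$ to $w^\epsilon$ sends $\widetilde D$ to $(L\widetilde DL^{-1})^\epsilon$.

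Suppose that $F=HW$. Then $D$ has order 3 and its lifts have orders 3 and 6, so they are never exchanged. By (\ref{flatconj}), $\iota$ gives a symmetry with $(\epsilon,d)=(-1,1)$. If $j=0$ then $-I$ gives one with $(\epsilon,d)=(1,-1)$, and we may compose the two. If $j\neq0$ then $\theta_j$ and its inverse are screw motions through $2\pi/3$ with the same handedness, and so $d=1$ for every symmetry.

Suppose that $F=M(e,\eta)$. Automorphisms of the Lie algebra $\mathfrak n$ of $Nil$ have positive determinant, so $d=1$. The map $D$ is a half-turn in the plane $E\subset\mathfrak n$ spanned by the centre and the direction perpendicular to the axis of $g_j$. Its lifts are represented by rotating $E$ through $\pi$ and through $-\pi$. They are exchanged by inversion. They are exchanged by conjugation by $L$ if and only if $\det(L|_E)<0$.

The map $L$ preserves $\mathfrak n$, since $\Gamma$ is characteristic, and commutes with $D$. Let $\kappa$ be its eigenvalue on the line in $\mathfrak n$ fixed by $D$. Then $\kappa\det(L|_E)>0$. Therefore the framings are exchanged if and only if $\epsilon\kappa<0$.

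The factor $\mathbb R$ is the subspace of the centre of $\mathfrak n\oplus\mathbb R$ fixed by $D$, so $L$ preserves it too. Write $\log(w^2)=(\xi,s)\in\mathfrak n\oplus\mathbb R$. Then $D\xi=\xi$ and $L\xi=\epsilon\xi$. If $j\neq0$ then $\xi\neq0$. Hence $\kappa=\epsilon$, and $K$ is not reflexive. If $j=0$ then $-1$ commutes with $g_0$ and gives $\epsilon=1$ and $\kappa=-1$, so $K$ is reflexive. For every $j$ the automorphism $-\rho$ gives $\epsilon=\kappa=-1$, by (\ref{nilconj}), so $K$ is $+$amphicheiral.
\end{proof}

Hence, ignoring orientations, there are exactly two knots for each realizable pair $(F,j)$, except that there is only one for $(M(e,\eta),0)$.

The non-reflexivity for $HW$ and the cases with $j=0$ are in \cite{Hi11}. However, Theorem 12 of \cite{Hi11} asserts that all knots with group $\pi(e,\eta)$ are reflexive. That rests on Lemma 1 of \cite{Hi11}, whose proof needs a map which is the identity near a fibre. It is applied to a map which interchanges the two sides of the fibre.

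The identities (\ref{flatconj}) and (\ref{nilconj}) also show that the lists of weight orbits in \cite{Hi11} contain repetitions, and that the claims of non-amphicheirality in \cite{Hi11,HH} fail for $+$amphicheirality. In the notation of \cite{HH}, $b^3$ conjugates the outer class $rk$ to its inverse.

\section{twisting along tori}

Let $U=T\times[0,1]$ be a thickened torus in a 4-manifold $M$, and let $\gamma\in H_1(T)$. The {\it Dehn twist in the direction\/} $\gamma$ is $(x,s)\mapsto(x+s\gamma,s)$, smoothed to be the identity near $\partial U$. To {\it twist\/} $M$ along $U$ is to slit it open along $U$ and reglue by this map.

Suppose that $U$ lies in a compact orientable 3-manifold $V\subset M$. If the Dehn twist is isotopic to the identity of $V$ rel $\partial V$ then twisting does not change $M$, for the isotopy may be inserted into a product neighbourhood of $V$. Our first two lemmas are instances of this remark. Circle actions are used in a similar way in \cite{Go}.

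\begin{lemma}\label{action}
Let $V\subset M$ be a compact orientable $3$-manifold with boundary a torus, and let $f$ be a framing of a curve $C$ in its interior. Suppose that the result $V_f$ of Dehn surgery on $C$ has a circle action whose boundary orbits represent $\gamma$. If $M'$ is obtained by twisting $M$ along a thin collar of $\partial V$ in $V$, in a direction $k\gamma$, then $M'_f\cong M_f$.
\end{lemma}

\begin{proof}
The inclusion $D^2\times S^1\subset D^2\times S^2$ gives an embedding of $V_f$ in $M_f$. Rotating the complement of the collar in $V_f$ through $k$ full turns undoes the Dehn twist.
\end{proof}

Note that two consecutive framings of $C$ in $V$ give both framings in $M$. The next result is Gompf's fishtail lemma \cite[Lemma 2.2]{Gf}.

\begin{lemma}\label{fishtail}
Let $T\times D^2\subset M$, let $\ell\subset T$ be an essential simple closed curve, and let $*\in\partial D^2$. Suppose that $\ell\times\{*\}$ bounds an embedded disc in the exterior of $T\times D^2$, whose framing differs by $\pm1$ from that given by $T\times\{*\}$. Let $J$ be an arc in $\partial D^2-\{*\}$. Then twisting along $T\times J$ in a direction $k\ell$ does not change $M$.
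\end{lemma}

\begin{proof}
A neighbourhood of the union of $T\times D^2$ and the disc has boundary a torus bundle $V$ containing $T\times J$. The monodromy sends a class $u$ dual to $\ell$ to $u\pm\ell$. Translating the fibres outside $T\times J$ once around $u$, and interpolating over $J$, gives an isotopy from $id_V$ to the twist in the direction $\pm\ell$.
\end{proof}

We shall apply Lemma \ref{action} with the help of the following example. Let $V_0$ be the mapping torus of the involution $(s,u)\mapsto(-s,\bar u)$ of the annulus $[-1,1]\times S^1$. This is the circle bundle over the M\"obius band with orientable total space. Let $h$ be the fibre of this bundle, and let $C$ be the section of the mapping torus through $(0,1)$. The suspension flow gives $V_0$ a circle action with base $D^2(2,2)$. On $\partial V_0$ a regular orbit $\zeta$ meets $h$ once.

\begin{lemma}\label{moebius}
There are two consecutive framings $f$ of $C$ for which $(V_0)_f$ is a solid torus with longitude $h$.
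\end{lemma}

\begin{proof}
The curve $C$ is one singular orbit. Let $C'$ be the other. We may choose a meridian $m$ and longitude $l$ for $C$ so that $\zeta=2l+m$. Each of the slopes $l$ and $l+m$ meets $\zeta$ once. So surgery along either gives a solid torus with core $C'$, in whose homology $2C'=\zeta=\pm m$. The annulus punctured at $(0,1)$ shows that $2h=\pm m$. Hence $h=\pm C'$.
\end{proof}

\section{changing the weight element}

The next lemma extends Theorem 2.1 of \cite{Gf}, in which $S$ is a closed torus parallel to $T$. We need more freedom because $M(e,\eta)$ contains no incompressible torus.

\begin{lemma}\label{push}
Let $\phi$ fix $p\in F$, and let $C$ be the section of $M=M(\phi)$ through $p$. Let $S\subset F$ be an orientable surface containing oriented simple closed curves $\alpha$ and $\phi(\alpha)$, which meet only at $p$ and cross transversely there. Let $\beta\subset S$ be the simple closed curve obtained by smoothing $\phi(\alpha)-\alpha$. Suppose that
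\begin{enumerate}
\item $\phi$ carries the $S$-framing of $\alpha$ to the $S$-framing of $\phi(\alpha)$;
\item a copy of $\beta$ on a surface parallel to $S$, framed by that surface, is framed isotopic in $F-\alpha$ to an essential curve $\ell$ on a torus $T\subset F-\alpha$, framed by $T$.
\end{enumerate}
Let $M'$ be obtained by twisting $M$ along a thin collar of $T$ in the fibre $F\times\{\frac12\}$, in a direction $k\ell$. Then $M'_f\cong M_f$ for both framings of $C$.
\end{lemma}

\begin{proof}
After an isotopy of $\phi$ near $p$, through maps which keep $\phi(\alpha)$ in $S$, we may assume that $\alpha\cap\phi(\alpha)$ is an arc on which $\phi$ is the identity. The image $A$ of $\alpha\times[0,1]$ in $M$ is then a punctured torus with boundary $\beta\times\{0\}$, and $C$ is a nonseparating curve on $A$. (We round corners throughout.)

Let $R$ be the annulus swept out by first pushing $\beta$ off $S$ in $F\times\{0\}$, and then following the isotopy in (2) as the second coordinate increases from $0$ to $\frac12$. Then $A\cup R$ is an embedded punctured torus. It meets $T\times\{\frac12\}$ only in its boundary $\ell$.

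We compute its framing. Near $F\times\{0\}$ the surface $A$ lies in the 3-manifold $Y=S\times(-\varepsilon,\varepsilon)$, to which $R$ is transverse. The normal to $Y$ extends to a nowhere zero normal field on $A$, by (1). So the framing of $\beta$ in $Y$ given by $A$ extends over $A$. On the other hand, the framing of $\beta$ in $Y$ given by $S$ extends over $R$ to the $T$-framing of $\ell$, by (2).

A parallel of $\beta$ for the first framing may be chosen disjoint from $A$. A parallel for the second is $\beta\times\{\varepsilon/2\}$, whose intersection number with $A$ in $Y$ is $\beta\cdot\alpha=\pm1$. Thus $A\cup R$ has framing $\pm1$ relative to $T$.

Since $\pi_1(SO(2))$ maps onto $\pi_1(SO(3))$, either framing of $C$ is represented by a neighbourhood $S^1\times D^3$ which meets $A$ in $S^1\times[-e_1,e_1]$. In $M_f$ we may replace this annulus by the discs $D^2\times\{\pm e_1\}$. Their boundaries are oppositely oriented, so their contributions to the framing cancel. We obtain a disc with framing $\pm1$, and Lemma \ref{fishtail} applies in $M_f$.
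\end{proof}

In our applications the Dehn twist along $T$ in the direction $\ell$ is isotopic to $id_F$, by an isotopy which drags $p$ once around $\alpha$. Let $t$ be the class of $C$. The isotopy gives a diffeomorphism $M'\cong M$ which takes $C$ to a curve in the class $\alpha^{\pm k}t$. Therefore
\begin{equation}\label{allk}
\text{if one of the pairs $(M,\alpha^kt)$ is standard then they all are.}
\end{equation}

\section{two manifolds related to the square knot}

Let $L$ be the Borromean rings or the pretzel knot $P(3,3,3)$. Draw the rings as three round circles, and draw the pretzel with its three twisted bands pointing away from a centre. In each case $L$ is invariant under a rotation $\sigma$ of order 3, whose axis misses $L$. It is also in 3-bridge position with respect to distance from the centre, and $\sigma$ permutes the bridges cyclically.

Let $F$ be the 2-fold cover of $S^3$ branched over $L$. This is $HW$ in the first case \cite{Zn} and $M(0,1)$ in the second. The covering involution and the lifts of $\sigma$ generate a cyclic group $\langle\phi\rangle$ of order 6. The suspension flow is a circle action on $M=M(\phi)$, with orbit space $S^3/\langle\sigma\rangle$. The image of the bridge sphere cuts this orbifold into two trivial tangles $D^2(2,3)\times I$.

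The only orientable Seifert manifold over $D^2(2,3)$ is the trefoil exterior $X$. Therefore
\[M=W\cup_YW',\qquad W\cong W'\cong X\times I.\]
Here $Y$ is the double of $X$, which is the result of 0-framed surgery on the square knot. The core of this surgery is a meridian $C_0\subset\partial X\times\{\frac12\}\subset\partial W$. It normally generates $\pi_1(Y)$, and hence $\pi_1(M)$, so $\phi$ is meridianal.

We shall need a diffeomorphism $H$ of $W$. The manifold $X$ consists of two solid tori $X_2$ and $X_3$ around the singular fibres, joined by a thickened annulus. The product $X_2\times I$ is the mapping torus of the half-turn $diag[-1,-1,1]$ of $D^3$. It is joined to $X_3\times I$ by a copy of $S^1\times D^2\times[0,1]$, attached along the track of two discs about $\pm e_1$.

Let $H$ be $diag[1,-1,-1]$ on each $D^3$ and the identity on $X_3\times I$. On the connecting piece let it rotate $D^2$ through an angle decreasing from $\pi$ to $0$. Then $H$ fixes a spine of $W$ pointwise. The lifts of the two half-turns to $Spin(3)$ anticommute, so $H$ changes the framing of the core of $X_2$. Thus $H$ exchanges the two spin structures on $W$.

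\begin{theorem}\label{square}
If $C$ is the image of $C_0$ under a self-diffeomorphism of $Y$ then $(M,C)$ is standard.
\end{theorem}

\begin{proof}
There is a framing $f$ of $C$ in $Y$ for which surgery gives $S^3$, with dual knot the square knot. Then $M_f=B\cup_{S^3}B'$, where $B$ and $B'$ are obtained by attaching 2-handles to $W$ and $W'$ along $C$. They are homotopy balls.

Now $W$ is built from a 0-handle, two 1-handles and one 2-handle. Turned upside down, $B\cup D^4$ has no 1-handles and two 2-handles, the first attached along the square knot. So $B\cong D^4$, by (D). Similarly $B'\cong D^4$, and hence $M_f\cong S^4$ \cite{Ce}.

The same argument applies to the image of $(C,f)$ under $H$. The curve $H(C)$ is homotopic to $C$ in $W$, and hence isotopic to it. Since $C$ generates $H_1(W;\mathbb F_2)$ and $H$ exchanges the spin structures, this isotopy takes $H(f)$ to the other framing of $C$.
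\end{proof}

\begin{lemma}\label{pretzel}
If $L=P(3,3,3)$ then the curves $C$ of Theorem \ref{square} realize every pitch prime to $3$.
\end{lemma}

\begin{proof}
The base of $Y$ is $S(2,2,3,3)$, the double of $D^2(2,3)$, and $C_0$ projects to the equator. The map $H$ covers a half twist interchanging the two cone points of order 2. So the projection of $H(C_0)$ is isotopic to the boundary of a neighbourhood of an arc which crosses the equator once, and joins the point of order 2 in one hemisphere to the point of order 3 in the other.

Apply the powers of the Dehn twist of $Y$ along $\partial X\times\{\frac12\}$ in the direction $C_0$. In
\[\pi_1^{orb}(D^2(2,3))=\langle a,b\mid a^2=b^3=1\rangle\]
the resulting curves represent the elements $\mu^na\mu^{-n}b$, for $n\in\mathbb Z$, up to conjugacy and inversion. Here $\mu=ab$ is the class of the equator.

The regular orbit is central in $\pi$. So the image $Q$ of $\pi$ in $Aut(P)$ is generated by the images of $a$ and $b$, which we denote by the same letters. Since $Q$ is infinite and does not preserve orientation, $a$ is a reflection and $b$ is a rotation of order 3 whose centre is off the mirror of $a$.

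This mirror and its images under $b$ bound an equilateral triangle. The group generated by reflections in its sides has rotation subgroup $Q'=P$, so the sides have length $1/\sqrt3$. The element $\mu^2$ is translation along one of the sides not on the mirror of $a$, by the length of that side. In particular, $ab$ has pitch 1.

Conjugation by $\mu^{2k}$ moves the mirror of $a$ through $k$ times the height of the triangle. Its distance from the centre of $b$ becomes $|\frac13\pm k|$ times this height, where the sign does not depend on $k$. The glide length of the product of a reflection with $b$ is proportional to this distance. Thus we obtain the pitches $|1\pm3k|$ for all $k\in\mathbb Z$.
\end{proof}

\section{closed fibre $HW$}

\begin{theorem}\label{HW}
If $F=HW$ then $(M,w)$ is standard for every pitch.
\end{theorem}

\begin{proof}
The coordinate $v_3$ induces a map from $HW$ onto $[0,\frac14]$, whose interior level sets are tori. Translations in the direction $e_1$ define a circle action over $[0,\frac14)$, and those in the direction $e_2$ define one over $(0,\frac14]$. Let $S$ and $T$ be the tori at levels $\frac18$ and $\frac1{16}$. Let $p=(\frac18,\frac18,\frac18)$, and let $\alpha\subset S$ be the closed geodesic through $p$ in the direction $e_2$.

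Let $\phi$ be induced by $\theta_m$, where $m=0$ or $1$. Then $\phi(\alpha)$ is the closed geodesic in $S$ through $p$ in the direction $e_1$. After sliding this curve along itself we may assume that $\phi(p)=p$. The $S$-framings of both curves are given by constant vector fields, so Lemma \ref{push} applies, with $\ell=e_1-e_2$.

The twist along $T$ in the direction $e_1$ is undone by the circle action on the side not containing $p$. The twist in the direction $e_2$ is undone by the action on the other side, which drags $p$ around $\alpha$. Thus (\ref{allk}) holds. The elements $\alpha^kt$ realize all pitches congruent to $m$ modulo 2, so it suffices to find one standard pair of each parity.

For even pitch we may use $\tau_34_1$, by (C). For odd pitch we apply Theorem \ref{square} to the Borromean rings. The cube of that monodromy is the covering involution, which acts as $-1$ on $H_1(HW)\cong(\mathbb Z/4\mathbb Z)^2$. So the monodromy does not have order 3 in $Out(\Gamma)$, and the pitch is odd.
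\end{proof}

\section{closed fibre $M(e,\eta)$}

Let $S$ be the complement of a small open disc about $0$ in $\mathbb C/\Lambda$, and let $F_1=S\times\mathbb R/(v,s+1)\sim(\omega v,s)$. The suspension flow makes $F_1$ a Seifert manifold over $D^2(3,3)$. The two singular fibres have the same invariants, since $(v,s)\mapsto(-v,s)$ interchanges them. Hence $F_1$ is the exterior of the singular fibre $z$ in $F=M(e,\eta)$.

The maps $(v,s)\mapsto(-v,s)$ and $r(v,s)=(\rho(v),-s)$ preserve orientation, and act as $1$ and $-1$ on $H_1(\partial F_1)$. So they extend over $F$, and they induce the automorphisms $-1$ and $\rho$ of \S2.

\begin{theorem}\label{twist}
If $F=M(e,\eta)$ and the pitch is divisible by $3$ then $(M,w)$ is standard.
\end{theorem}

\begin{proof}
We may take $\phi=r$. This preserves $S=S\times\{0\}$ and fixes $p=i/\sqrt3$. Let $\alpha\subset S$ be the closed geodesic through $p$ in the direction $\omega$. Then $\phi(\alpha)$ has direction $1+\omega$ and meets $\alpha$ only at $p$. The curve $\beta$ represents $1\in\Lambda=H_1(S)$. Condition (1) of Lemma \ref{push} holds because $\phi(S)=S$.

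Move $\beta\times\{\varepsilon\}$ through the level surfaces to
\[\beta\times\{1-\varepsilon\}=\omega\beta\times\{-\varepsilon\}.\]
Homologous nonseparating simple closed curves on a once-punctured torus are isotopic, so we may continue within this level to $\ell=\alpha\times\{-\varepsilon\}$. This is a longitude on the boundary $T$ of a tubular neighbourhood of $\alpha$, and $T$ is tangent to the level surface along $\ell$. The isotopy misses $S$, so condition (2) holds.

The twist along $T$ in the direction $\ell$ is undone by rotating the solid torus around $\alpha$. Thus (\ref{allk}) holds. The element $\alpha^kt$ acts on $\mathbb C$ by $v\mapsto\rho(v)+k\omega$, and so has pitch $3|k|$. When $k=0$ we have a 2-twist spin, and (C) applies.
\end{proof}

\begin{theorem}\label{new}
If $F=M(e,1)$ and the pitch is prime to $3$ then $(M,w)$ is standard.
\end{theorem}

\begin{proof}
For $e=0$ this follows from Lemma \ref{pitch}, Theorem \ref{square} and Lemma \ref{pretzel}. We reduce the general case to this one.

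The affine map $\phi$ preserves the Seifert fibration, and reverses the orientations of both base and fibre. After an isotopy through fibre-preserving maps we may assume that $\phi(v,u)=(-\bar v,\bar u)$ on a neighbourhood $D^2\times S^1$ of a regular fibre, and that the section $C$ through $(0,1)$ represents $w$. Then $M$ contains the mapping torus $V_0$ of $[-1,1]\times S^1$.

Twist $M$ along a collar of $\partial V_0$ in the direction $kh$, to obtain $M'$. By Lemmas \ref{action} and \ref{moebius}, $M'_f\cong M_f$ for both framings.

The twist respects the projection to $S^1$. In each copy of $F$ it slits open two vertical annuli and reglues each by $k$ Dehn twists. Each regluing changes $e$ by $\pm k$. The signs agree, since the annuli are interchanged by the orientation-preserving map $\phi$. Thus $M'$ is a mapping torus with fibre $M(e\pm2k,1)$, whose monodromy induces the same map of the base as before. The curve $C$ represents a weight element, since $M'_f$ is simply connected, and its pitch is prime to 3. As $e$ is even, we may choose $k$ so that $e\pm2k=0$.
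\end{proof}

\section{closed fibre a coset space of $Nil$}

\begin{theorem}\label{coset}
Let $F$ be a circle bundle over the torus, with Euler number $q\neq0$, and let $\phi$ be meridianal. Then $(M(\phi),w)$ is standard for every weight element $w$.
\end{theorem}

\begin{proof}
We may assume that $\phi$ is a bundle map covering some $B\in GL(2,\mathbb Z)$, with $\det(B-I)=\pm1$. It acts on the fibre $h$ by $\det B$. Thus $M=M(\phi)$ is a circle bundle over the mapping torus $O$ of $B$. Since $B-I$ is invertible, $w$ is represented by a lift $C$ of the zero section $c$ of $O$.

Suppose first that $\det B=1$. Then $\phi$ acts trivially on the torsion subgroup $\mathbb Z/q\mathbb Z$ of $H_1(F)$, so $q=\pm1$. The trace of $B$ is 1 or 3, so $O$ is the result of 0-framed surgery on a knot $k$ which is the trefoil or the figure eight. The Euler class of $M\to O$ generates $H^2(O)$.

This is the knot manifold of the 1-roll spin of $k$ \cite{Li}. Indeed, that manifold is obtained from $X(k)\times S^1$ by attaching $T^2\times D^2$ so as to kill the sum of a longitude and the $S^1$ factor, and the circle action extends freely, with quotient $O$. Any two lifts of $c$ are related, up to isotopy, by a gauge transformation. Since $k$ has unknotting number one, (C) applies.

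Now suppose that $\det B=-1$. Then $B$ has trace $\pm1$, and so $\det(B+I)=\pm1$. Since $\mathbb Z[B]\cong\mathbb Z[\frac{1+\sqrt5}2]$ is a principal ideal domain, there is a simple closed curve $\alpha$ through $0$ which meets $B\alpha$ once. Isotope $B$ near $0$ so that $\alpha\cap B\alpha$ is an arc on which $B$ is a reflection.

The image $S$ of $\alpha\times[0,1]$ in $O$ is a punctured Klein bottle containing $c$. It is two-sided, as $w_1(S)$ and $w_1(O)$ agree on $\alpha$ and on $c$. Its boundary $\gamma$ lies on a torus fibre, and represents $(B+I)\alpha$. As in the proof of Lemma \ref{push}, the framings of $\gamma$ given by $S$ and by the torus differ by $\gamma\cdot\alpha=\pm1$.

Let $V\subset M$ be the preimage of $S$. It is orientable. The part of $V$ over a M\"obius band neighbourhood of $c$ in $S$ is a copy of $V_0$ containing $C$. Fix either of the two framings $f$ in Lemma \ref{moebius}. Surgery replaces this part by a solid torus with longitude $h$. Hence $V_f$ is a circle bundle over a M\"obius band, and so is again diffeomorphic to $V_0$. It therefore has a circle action whose boundary orbits $\zeta$ meet $h$ once.

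Twist $M$ along a collar of $\partial V$ in the direction $\pm\zeta$, to obtain $M'$. Then $M'_f\cong M_f$, by Lemma \ref{action}. The twist is a bundle map which covers a Dehn twist of a collar of $\gamma$ in $S$. So $M'$ is a circle bundle over the manifold $O'$ obtained by $\pm1$-surgery on $\gamma$, relative to the $S$-framing. We choose the sign so that this is surgery with the torus framing.

The torus fibre then compresses to a nonseparating sphere in $O'$. Cutting along this sphere and capping off gives a union of two solid tori, with meridians $\gamma$ and $B^{-1}\gamma$. This is $S^3$, since
\[\gamma\cdot B\gamma=\det(B+I)\,\alpha\cdot B\alpha=\pm1.\]
Hence $O'$ is the nonorientable $S^2$-bundle over $S^1$.

It follows that $M'$ is the mapping torus of a map of a circle bundle $L(n,1)\to S^2$ which covers a reflection and reverses the fibres. Any two such maps are isotopic, since every map $S^2\to S^1$ is null-homotopic. One of them is the covering involution of $L(n,1)$ over the $(2,n)$-torus link. As $M'_f$ is simply connected, $H_1(M')$ is cyclic, and so $n$ is odd. Thus $M'$ is the knot manifold of a 2-twist spin. All weight elements of $\mathbb Z/n\mathbb Z\rtimes_{-1}\mathbb Z$ are conjugate up to inversion, and so $M'_f\cong S^4$, by (C).
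\end{proof}

\section{smoothness and double null concordance}

\begin{theorem}\label{main}
A smooth homotopy $4$-sphere which contains a smoothly fibred $2$-knot with closed fibre $HW$ or a $Nil$-manifold is diffeomorphic to $S^4$. Every $2$-knot with torsion-free solvable group which is not a Cappell-Shaneson knot is topologically equivalent to a smooth knot in the standard $S^4$.
\end{theorem}

\begin{proof}
Such a homotopy sphere is obtained by surgery on a weight element in a mapping torus $M(\phi)$, with fibre as in (A). Theorems \ref{HW}, \ref{twist}, \ref{new} and \ref{coset} cover all the cases.

A TOP 2-knot is determined by its knot manifold, the conjugacy class of a meridian and a framing. By (A), each knot in the second assertion is therefore the belt sphere of one of these surgeries, or is trivial, or is the Fox knot. The Fox knot is a smooth ribbon knot.
\end{proof}

The symmetries in Theorem \ref{sym} come from affine maps of $M$. So for these smooth representatives they are realized by diffeomorphisms of the standard $S^4$. Moreover, each $(F,j)$ other than $(M(e,\eta),0)$ gives two smooth knots in $S^4$ which have diffeomorphic exteriors but are not topologically equivalent.

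The knots with the group $\pi(0,-1)$ of $\tau_29_{46}$ are TOP doubly null-concordant \cite{Hi11}. We can now strengthen this.

\begin{cor}
Every $2$-knot with group $\pi\tau_29_{46}$ is topologically equivalent to a smoothly doubly null-concordant knot in the standard $S^4$.
\end{cor}

\begin{proof}
The knot $9_{46}$ is smoothly doubly null-concordant \cite{Su}, and hence so is $\tau_29_{46}$. Surgery on the unknotted 3-sphere gives a smooth embedding of $M=M(\tau_29_{46})$ in $S^1\times S^4$ which induces an isomorphism on $H_1$. A curve in $M$ representing a weight element is isotopic in $S^1\times S^4$ to the first factor. So surgery on the pair along this curve, with either framing, gives $M_f\subset S^5$, and the belt 2-knot is the intersection of $M_f$ with an unknotted 3-sphere. Now $M_f\cong S^4$, by Theorem \ref{twist}. Therefore $M_f$ is an equator of $S^5$, by the smooth Schoenflies theorem in dimension 5 \cite[\S9]{Mi}.
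\end{proof}

The only knots with torsion-free solvable group for which we leave smoothness in $S^4$ undecided are the Cappell-Shaneson knots not covered by \cite{Ak,Gf,KY,Iw}.

\end{document}
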